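\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bE{{\mathbb E}}
\def\O{{\mathcal O}}
\def\H{{\mathcal H}}
\def\X{{\mathfrak X}}
\def\OG{\mathrm{OG}}
\def\SL{\mathrm{SL}}
\def\CH{\mathrm{CH}}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\s{{\sigma}}
\def\l{{\lambda}}
\def\ome{{\omega}}
\def\Om{{\Omega}}
\def\eps{{\varepsilon}}
\def\vp{{\varphi}}

\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\noin}{\noindent}

\begin{document}

\title[The Hodge index conjecture for flag varieties]
{Heights and the arithmetic Hodge index conjecture for flag varieties}
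\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the arithmetic standard conjectures of Gillet and Soul\'e for a polarized flag variety, taken over all number fields and all arithmetically ample metrics, are equivalent to the semipositivity of finitely many quadratic forms attached to the invariant metric. For hermitian symmetric spaces we compute these forms from the root system. This proves the conjectures, with arbitrary metrics, for the spinor tenfold, the Cayley plane, and the Freudenthal variety. We also show that the normalized height of a flag variety is a concave function of the polarization, and we give an asymptotically sharp lower bound for the heights of hypersurfaces in Grassmannians.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent
Let $G$ be a simply connected semisimple Chevalley group and let $\X=G/P$ be one of its flag schemes. An ample line bundle $L$ on $\X$ has a natural metric, invariant under a maximal compact subgroup of $G(\C)$. For the classical groups, arithmetic intersection numbers formed with such metrics are computed by an arithmetic Schubert calculus; the even orthogonal case is due to Tamvakis \cite{T}. Flag schemes are therefore among the few places where one can test the arithmetic standard conjectures of Gillet and Soul\'e \cite{GS3} in higher codimension.

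In the form given by Soul\'e \cite[\S 5.3]{So}, however, the conjectures concern \emph{every} arithmetically ample metric on $L$, and a general metric is out of reach of such computations. The Hodge index statement is a theorem in codimension one, by work of Faltings, Hriljac, and Moriwaki \cite{Mo1}. For cellular schemes the conjectures hold after the metric is multiplied by a small constant depending on the metric \cite{Ku2, Ta}. Kresch and Tamvakis \cite{KT} proved them for Grassmannians of lines with the invariant metric.

Our main result (Theorem \ref{mainthm}) removes the metric from the problem, for all $G/P$ and all $L$. Rescale the invariant metric so that $\X$ has height zero, and let $M$ be the resulting arithmetic Hodge form on the primitive cohomology of $\X(\C)$. Then the conjectures hold for all arithmetically ample metrics on $L$, over all number fields, if and only if $M$ is positive semidefinite. In that case they hold for every positively curved metric for which $\X$ has positive height.

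There are two ingredients. The first is that the arithmetic Hodge form is convex along subgeodesics in the space of K\"ahler potentials. For the height itself this is the familiar convexity of the Monge--Amp\`ere energy. The second is that the invariant metric can be moved by elements of $G(\C)$, one at each archimedean place of a large number field, until no algebraic point has height much below the normalized height of $\X$. For projective space this goes back to the computation of the Hermite constants of $\ov{\Q}$ by Gaudron and R\'emond \cite{GR}.

We do not prove that $M$ is semipositive in general, so the conjectures for all flag varieties are reduced here but not settled. We verify the criterion in codimension one for every $G/P$, and in all codimensions for $\OG(5,10)$ and the two exceptional hermitian symmetric spaces.

The conjectures are recalled in \S \ref{prelims} and restated in terms of quadratic forms. The two ingredients occupy \S \ref{variation} and \S \ref{twists}. The criterion is proved in \S \ref{crit} and translated into Schubert calculus in \S \ref{herm}. Finally, \S \ref{hyper} treats hypersurfaces in Grassmannians, where the Schubert divisor turns out not to have the smallest height per unit degree in general.

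\section{Preliminary definitions}
\label{prelims}

\subsection{Arithmetic Chow groups}
\label{acg}
Let $d\geq 1$ be the dimension of $X=\X(\C)$ and set $H^p=\mathrm{H}^{2p}(X,\R)$. The odd cohomology of $X$ vanishes. We also write $L$ for the class $c_1(L)\in H^1$. Whenever a codimension $p$ is fixed, we put
\[
k=d-2p.
\]
For $k\geq 0$, let $P^p\subset H^p$ be the kernel of $L^{k+1}$. The form $q(x)=(-1)^p\int_X x^2L^k$ is positive definite on $P^p$.

Let $F$ be a number field, and let $\wh{\CH}^p$ be the arithmetic Chow group with real coefficients of $\X\times\mathrm{Spec}\,\O_F$, as in \cite{GS1, GS3}. We divide all arithmetic degrees by $[F:\Q]$. Thus, for a family $\eta=(\eta_\s)$ of top degree forms indexed by the embeddings $\s:F\to\C$, the class $a(\eta)$ has degree one half of the average of the integrals $\int_X\eta_\s$.

For $y\in H^{p-1}$, let $\eps y\in\wh{\CH}^p$ be the class $a(2y)$, with the same $y$ at each $\s$. Since $\X$ is cellular, its real Chow groups are the $H^p$, and the image of the regulator consists of the logarithms of units of $\O_F$ tensored with $H^{p-1}$. By Dirichlet's unit theorem, $y\mapsto\eps y$ identifies $H^{p-1}$ with the space of classes in $\wh{\CH}^p$ whose curvature form is zero. We have $\eps y\cdot \eps y'=0$, and $\eps y\cdot\wh{x}=\eps(yx)$ if $\wh{x}$ lifts $x$. Moreover $\wh{\deg}(\eps y)=\int_Xy$ for $y\in H^d$.

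A \emph{positive metric} on $L$ over $F$ is a conjugation invariant family, indexed by $\s$, of smooth hermitian metrics with positive curvature. Let $\ov{L}$ be the resulting hermitian line bundle and $\ell=\wh{c}_1(\ov{L})$. The \emph{normalized height} of $\X$ is
\[
h(\ov{L})=\frac{\wh{\deg}(\ell^{d+1})}{(d+1)\int_XL^d}.
\]
Multiplying the norm by $e^{-t}$ replaces $\ell$ with $\ell+t\eps$ and adds $t$ to $h(\ov{L})$. We call $\ov{L}$ \emph{arithmetically ample} if its metric is positive and every horizontal integral closed subscheme has positive height. Nothing is lost by taking $L$ to be defined over $\Z$, because the class group of $F$ is finite.

Let $K\subset G(\C)$ be the compact form determined by a Chevalley basis. We write $\ov{L}_0$ for $L$ with its $K$-invariant metric, normalized so that an integral generator of the fiber at the base point has norm one. Set $h_0=h(\ov{L}_0)$.

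\subsection{The standard conjectures}
For arithmetically ample $\ov{L}$ and $2p\leq d+1$, the conjectures of \cite{GS3, So} are the following.

\medskip

(HL$_p$) The map $\ell^{k+1}:\wh{\CH}^p\to\wh{\CH}^{d+1-p}$ is bijective.

\medskip

(HI$_p$) If $0\neq z\in\wh{\CH}^p$ and $\ell^{k+2}z=0$, then $(-1)^p\,\wh{\deg}(z^2\ell^{k+1})>0$.

\medskip
\noin
Both statements make sense for any positive metric. The \emph{Arakelov group} consists of the classes whose curvature is harmonic for the K\"ahler form $c_1(\ov{L})$. K\"unnemann \cite{Ku1, Ku2} showed that it suffices to prove the statements for the Arakelov group; see also \cite{KT}.

\begin{defn}
For $x\in P^p$, choose a lift $\wh{x}$ with harmonic curvature and set
\[
Q_{\ov{L}}(x)=(-1)^p\,\wh{\deg}(\wh{x}^2\ell^{k+1}),\qquad
M_{\ov{L}}(x)=Q_{\ov{L}}(x)-(k+1)\,h(\ov{L})\,q(x).
\]
We write $M=M_{\ov{L}_0}$.
\end{defn}

Two such lifts differ by some $\eps y$, and $xL^{k+1}=0$, so these forms are well defined. The form $M_{\ov{L}}$ is unchanged when the metric is rescaled, and it vanishes on $P^0$. The form $M$ depends only on $\X$ and $L$. The next proposition is a variant of the linear algebra in \cite{Ku2, KT}.

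\begin{prop}
\label{reduction}
Let $\ov{L}$ have a positive metric. If $2p\leq d$ and $(\mathrm{HI}_p)$ holds, then $Q_{\ov{L}}$ is positive definite on $P^p$. If $Q_{\ov{L}}$ is positive definite on every $P^p$, then all the statements $(\mathrm{HL}_p)$ and $(\mathrm{HI}_p)$ hold.
\end{prop}
\begin{proof}
For $x\in P^p$, the class $\ell^{k+2}\wh{x}$ has zero curvature. By the hard Lefschetz theorem it equals $\eps L^{k+2}y$ for some $y\in H^{p-1}$. After subtracting $\eps y$ from $\wh{x}$, we may assume that $\ell^{k+2}\wh{x}=0$. This proves the first assertion.

Let $x$ run over bases of the spaces $P^p$ which are orthogonal for both $q$ and $Q=Q_{\ov{L}}$. We have $\ell^{k+1}\wh{x}=\eps y'$ with $Ly'=0$, so $y'\in L^kP^p$. Pairing with the basis gives $y'=cL^kx$, where $c=Q(x)/q(x)$. The Arakelov group is thus the orthogonal direct sum of the $\ell$-stable subspaces
\[
\mathrm{span}\,\{\ell^j\wh{x},\ \eps L^jx\ |\ 0\leq j\leq k\}.
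\]
If $c>0$, this subspace is the sum of the Lefschetz string of length $k+2$ generated by $\wh{x}$ and, when $k\geq1$, the string of length $k$ generated by $z=\ell\wh{x}-c\,\eps x$. Both are centered at $(d+1)/2$. Finally, $\ell^kz=0$ and
\[
(-1)^{p+1}\,\wh{\deg}(z^2\ell^{k-1})=-Q(x)+2c\,q(x)=Q(x)>0. \qedhere
\]
\end{proof}

\section{Variation of the metric}
\label{variation}

\subsection{Exact forms}
Let $\ome$ be a K\"ahler form on $X$. Denote by $\A^m$ the space of smooth complex $m$-forms, and set $\B^m=dd^c\A^{m-2}$. For forms of type $(p,p)$, the following lemma underlies K\"unnemann's reduction. We need it in odd degree.

\begin{lemma}
\label{exact}
For $m\leq d$, multiplication by $\ome^{d+1-m}$ is a bijection $\B^m\to\B^{2d+2-m}$.
\end{lemma}
\begin{proof}
Let $\b\in\B^m$ have pure type. At each point of $X$, the hermitian form $\b\wedge\ov{\b}\wedge\ome^{d-m}$ (multiplied by a suitable power of $i$) is positive definite on the kernel of $\ome^{d+1-m}$. It becomes positive definite on all forms of the given type after we add a large multiple of $|\ome^{d+1-m}\b|^2\,\ome^d$. Since $\int_X\b\wedge\ov{\b}\wedge\ome^{d-m}=0$ by Stokes' theorem, we obtain
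\begin{equation}
\label{estimate}
\|\b\|_{L^2}\leq C\,\|\ome^{d+1-m}\b\|_{L^2}
\end{equation}
with $C$ depending only on $d$.

Let $\A_\mu$ be the eigenspace of the Laplacian for an eigenvalue $\mu>0$, and let $\B_\mu=\B\cap\A_\mu$. The K\"ahler identities give
\[
\A_\mu=\B_\mu\oplus\partial^*\B_\mu\oplus\ov{\partial}^*\B_\mu\oplus\partial^*\ov{\partial}^*\B_\mu,
\]
with each summand isomorphic to $\B_\mu$. The dimensions of the $\A^m_\mu$ are symmetric about $m=d$, hence those of the $\B^m_\mu$ are symmetric about $m=d+1$. By (\ref{estimate}), our map is bijective on each eigenspace, with inverse bounded independently of $\mu$. The inverse therefore preserves smoothness.
\end{proof}

\subsection{Convexity}
\label{convexity}
From now on $\ome=c_1(\ov{L}_0)$. Fix $x\in P^p$, and let $\a$ be its $\ome$-harmonic representative. This form is $K$-invariant, and consequently
\begin{equation}
\label{uniform}
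(-1)^p\a^2\ome^k=q(x)\,\ome^d\Big/\int_XL^d.
\end{equation}
Any positive metric on $L(\C)$ is $\|\cdot\|^2=\|\cdot\|_0^2\,e^{-\vp}$, where $\ome_\vp=\ome+dd^c\vp>0$. Choose a real $(p-1,p-1)$-form $\eta$ such that $\a_\vp=\a+dd^c\eta$ is $\ome_\vp$-harmonic. Then $\a_\vp\,\ome_\vp^{k+1}=0$ pointwise. Define
\begin{equation}
\label{Idef}
I(\vp)=(-1)^p\int_X\Big(\vp\,\a^2\sum_{j=0}^k\ome^j\ome_\vp^{k-j}+\eta\,(\a+\a_\vp)\,\ome_\vp^{k+1}\Big).
\end{equation}
Let $J(\vp)$ be the functional (\ref{Idef}) for $x=1$, divided by $(d+1)\int_XL^d$.

Suppose that $\ov{L}$ is given by the potentials $\vp_\s$. Expanding the products in $\wh{\CH}$ shows that $Q_{\ov{L}}(x)-Q_{\ov{L}_0}(x)$ is the average of the numbers $I(\vp_\s)/2$. Likewise $h(\ov{L})-h_0$ is the average of the $J(\vp_\s)/2$.

Along a smooth path $\vp_t$ we may choose $\eta_t$ smoothly. After integration by parts, $\dot{\eta}$ enters the derivative of $I$ only through $2\dot{\eta}\,\a_\vp\,\ome_\vp^{k+1}=0$. Hence
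\begin{equation}
\label{first}
\frac{dI}{dt}=(k+1)(-1)^p\int_X\dot{\vp}\,\a_\vp^2\,\ome_\vp^k
\qquad\text{and}\qquad
\frac{dJ}{dt}=\int_X\dot{\vp}\,\ome_\vp^d\Big/\int_XL^d.
\end{equation}
Regard the path as a function on $X\times D$, where $D$ is a vertical strip in $\C$ with coordinate $\tau$ and $t=\mathrm{Re}\,\tau$. Set $\Om=\ome+dd^c\vp$ on $X\times D$.

\begin{prop}
\label{convex}
If $\Om\geq 0$, then $I(\vp_t)$ is a convex function of $t$.
\end{prop}
\begin{proof}
Let $\wt{\eta}$ be any real $(p-1,p-1)$-form on $X\times D$ which restricts to $\eta_t$ on the fibers, and put $\wt{\a}=\a+dd^c\wt{\eta}$. Since $dd^c$ commutes with integration over $X$, equation (\ref{Idef}) gives
\begin{equation}
\label{curv}
dd^cI=(-1)^p\int_X\wt{\a}^2\,\Om^{k+1}.
\end{equation}
Fix $\tau_0\in D$. We will choose $\wt{\eta}$ so that $(-1)^p\wt{\a}^2\Om^{k+1}$ is nonnegative along the fiber over $\tau_0$.

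Split the tangent bundle of $X\times D$ into its vertical part and the $\Om$-orthogonal complement of that part. With $\theta=i\,d\tau\wedge d\ov{\tau}$, we then have
\[
\Om=\ome_\vp+c\,\theta,\qquad
\wt{\a}=\a_\vp+b+\gamma\wedge\theta,\qquad
b=d\tau\wedge\b+d\ov{\tau}\wedge\ov{\b}.
\]
Here $c\geq0$, and $\b$, $\gamma$ are vertical forms, with $\b$ of type $(p-1,p)$.

The form $\wt{\a}\,\Om^{k+2}$ is closed and vanishes on every fiber. Its $d\tau$-component $\b\,\ome_\vp^{k+2}$ is therefore closed on each fiber. This component has odd degree and pure type, so it is $dd^c$-exact. If $p\leq 1$ it is zero for reasons of type. If $p\geq 2$, Lemma \ref{exact} with $m=2p-1$ provides a form $\zeta$ of type $(p-2,p-1)$ on $X$ such that
\[
\b\,\ome_\vp^{k+2}=(dd^c\zeta)\,\ome_\vp^{k+2}\quad\text{over }\tau_0.
\]
Subtract $d\tau\wedge\zeta+d\ov{\tau}\wedge\ov{\zeta}$ from $\wt{\eta}$. This leaves the restrictions to the fibers unchanged and replaces $\b$ with $\b-dd^c\zeta$. We may thus assume that $\b\,\ome_\vp^{k+2}=0$ over $\tau_0$.

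Using $\a_\vp\,\ome_\vp^{k+1}=0$, we find that
\[
\wt{\a}^2\,\Om^{k+1}=(k+1)\,c\,\a_\vp^2\,\ome_\vp^k\,\theta+b^2\,(\ome_\vp+\theta)^{k+1}.
\]
The real $(p,p)$-form $\a_\vp$ is primitive for $\ome_\vp$ in dimension $d$. Over $\tau_0$, the real $(p,p)$-form $b$ is primitive for $\ome_\vp+\theta$ in dimension $d+1$. By the pointwise Hodge--Riemann relations, both terms are nonnegative after multiplication by $(-1)^p$.
\end{proof}

\begin{thm}
\label{minimum}
For every positive metric on $L$, over any number field, and every $x\in P^p$, we have $M_{\ov{L}}(x)\geq M(x)$.
\end{thm}
\begin{proof}
It suffices to show that $I(\vp)\geq(k+1)\,q(x)J(\vp)$ for every K\"ahler potential $\vp$. Chen \cite{Ch} proved that for each $\delta>0$ there is a smooth path of K\"ahler potentials with $\vp_0=0$, $\vp_1=\vp$, and
\[
\Om^{d+1}=\delta\,\ome^d\wedge\theta.
\]
In particular $\Om>0$. By (\ref{curv}) for $x=1$, the second derivative of $J(\vp_t)$ is a fixed multiple of $\delta$. Proposition \ref{convex}, together with (\ref{first}) and (\ref{uniform}), now gives
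\[
I(\vp)\ \geq\ \frac{dI}{dt}\Big|_{t=0}
=(k+1)\,q(x)\,\frac{dJ}{dt}\Big|_{t=0}
=(k+1)\,q(x)\,\big(J(\vp)+O(\delta)\big).
\]
The result follows as $\delta\to0$.
\end{proof}

\section{Twists of the invariant metric}
\label{twists}

Let $F$ be totally imaginary, and let $g=(g_\s)$ be a family of elements of $G(\C)$ with $g_{\ov{\s}}=\ov{g}_\s$. The \emph{twist} $\ov{L}_g$ is obtained by pulling back the invariant metric by $g_\s$ at the embedding $\s$.

\begin{prop}
\label{invariance}
We have $h(\ov{L}_g)=h_0$ and $Q_{\ov{L}_g}=Q_{\ov{L}_0}$.
\end{prop}
\begin{proof}
By the Cartan decomposition, it is enough to consider the path $\vp_t$ given by pullback under $\exp(t\xi)$, for $\xi\in i\,\mathrm{Lie}(K)$. The harmonic forms and the function $\dot{\vp}$ are also transported by pullback. The derivatives (\ref{first}) are therefore independent of $t$. At $t=0$ they are $K$-invariant linear functions of $\xi$, and these vanish because $G$ is semisimple.
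\end{proof}

Although twisting does not affect these intersection numbers, it does change the heights of points.

\begin{thm}
\label{hlawka}
For every $\delta>0$ there is a twist $\ov{L}_g$ for which every point of $\X(\ov{\Q})$ has height at least $h_0-\delta$.
\end{thm}
\begin{proof}
Let $E=\mathrm{H}^0(\X,L^m)$, and let $N$ be its rank. Equip $E$ with $\sqrt{N}$ times the $L^2$-norm for the invariant probability measure on $X$. By homogeneity, the quotient metric on $L^m$ is that of $\ov{L}_0^m$. The arithmetic Hilbert--Samuel theorem \cite{GS2} shows that the slope $\mu=\wh{\deg}(\ov{E})/N$ is $mh_0+o(m)$. Fix $m$ with $\mu>m(h_0-\delta)$ and such that $E$ generates $L^m$.

Let $\ov{E}_g$ be $E\otimes\O_F$ with the norms $\|g_\s v\|$. Its slope is again $\mu$, since $G$ acts on $E$ with determinant one. Let $\mu_1\geq\cdots\geq\mu_N$ be its Harder--Narasimhan slopes, which do not change under extension of $F$ (see \cite{Bo}). The fiber of $\ov{L}_g^m$ at an algebraic point is a quotient of $\ov{E}_g$, so that point has height at least $\mu_N/m$. It thus suffices to prove that
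\[
S(g)=\sum_{i=1}^N(\mu_i-\mu)^2
\]
has infimum zero as $F$ and $g$ vary.

Choose $\xi\in i\,\mathrm{Lie}(K)$ with a nonzero component in each simple factor. For a subspace $0\neq W\subsetneq E_\C$ with unit Pl\"ucker vector $w$, consider
\[
f_W(t)=\int_K\log\|e^{t\xi}\kappa w\|\,d\kappa.
\]
Each integrand is convex in $t$. We have $f_W(0)=f_W'(0)=0$, since the average of the $K$-conjugates of $\xi$ is zero. If $f_W(1)=0$, then every integrand is affine on $[0,1]$, so every $\kappa w$ is an eigenvector of $\xi$. Then $W$ is stable under all the $K$-conjugates of $\xi$, which contradicts the irreducibility of $E_\C$. By compactness, there is a constant $c>0$ with $f_W(1)\geq c$ for all $W$.

Suppose that $S(g)>0$. Let $0=W_0\subset\cdots\subset W_s$ be the Harder--Narasimhan filtration of $\ov{E}_g$, and let $\nu_1>\cdots>\nu_s$ be the slopes of its graded pieces. Let $w_{j,\s}$ be a unit Pl\"ucker vector of $g_\s(W_j\otimes_\s\C)$. For each $\s$ we can choose $\kappa_\s\in K$ such that
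\begin{equation}
\label{gain}
\sum_{j<s}(\nu_j-\nu_{j+1})\log\|e^\xi\kappa_\s w_{j,\s}\|\ \geq\ c\,(\nu_1-\nu_s)\ \geq\ c\sqrt{S(g)/N}.
\end{equation}
Pass to an extension of $F$ of degree $n$. For each conjugate pair $\{\s,\ov{\s}\}$, replace $g_\s$ with $e^\xi\kappa_\s g_\s$ at just one embedding above $\s$, and make the conjugate change at the conjugate embedding. Call the new twist $g'$.

The norms have changed by a bounded factor at a fraction $1/n$ of the embeddings. Hence each new Harder--Narasimhan slope $\nu'$ of $W_j/W_{j-1}$ satisfies $|\nu'-\nu_j|\leq C/n$, where $C$ depends only on $\xi$ and $E$. Let $\Delta_j$ be the change in $\wh{\deg}(W_j)$, so that $\Delta_0=\Delta_s=0$.

The Harder--Narasimhan polygon of a filtered hermitian bundle lies below that of its associated graded bundle and has the same endpoints. Therefore $S(g')$ is at most the sum of the $(\nu'-\mu)^2$, counted with multiplicity. Expanding the squares gives
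\[
S(g')\leq S(g)+2\sum_{j=1}^s(\nu_j-\mu)(\Delta_j-\Delta_{j-1})+\frac{NC^2}{n^2}.
\]
The middle sum equals $\sum_{j<s}(\nu_j-\nu_{j+1})\Delta_j$. By (\ref{gain}), we conclude that
\[
S(g')\leq S(g)-\frac{2c}{n}\sqrt{S(g)/N}+\frac{NC^2}{n^2}.
\]
If $\inf S$ were positive, one large value of $n$ would lower every $S(g)$ by a fixed positive amount. This is impossible.
\end{proof}

Let $\ov{L}_\delta$ be the twist of Theorem \ref{hlawka}, rescaled so that
\begin{equation}
\label{Ldelta}
h(\ov{L}_\delta)=2\delta.
\end{equation}
Every algebraic point has height at least $\delta$ for $\ov{L}_\delta$. By Zhang's theorem on successive minima \cite[Thm.\ 5.2]{Zh}, the normalized height of a horizontal subvariety is at least the infimum of the heights of its points. Hence $\ov{L}_\delta$ is arithmetically ample.

\section{The standard conjectures on $G/P$}

\subsection{The criterion}
\label{crit}

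\begin{thm}
\label{mainthm}
For any flag scheme $\X=G/P$ and any ample line bundle $L$ on $\X$, the following are equivalent.

\smallskip
{\em (a)} The statements $(\mathrm{HL}_p)$ and $(\mathrm{HI}_p)$ hold for all $p$, for every number field, and for every arithmetically ample metric on $L$.

\smallskip
{\em (b)} They hold for all $p$, for every number field, and for every positive metric on $L$ with $h(\ov{L})>0$.

\smallskip
{\em (c)} The form $M$ is positive semidefinite on $P^p$ for all $p\leq d/2$.
\end{thm}
\begin{proof}
Assume (c) and let $h(\ov{L})>0$. For $0\neq x\in P^p$, Theorem \ref{minimum} gives
\[
Q_{\ov{L}}(x)\geq M(x)+(k+1)\,h(\ov{L})\,q(x)>0.
\]
Thus (b) follows from Proposition \ref{reduction}. Clearly (b) implies (a).

Now suppose that $(\mathrm{HI}_p)$ holds for the arithmetically ample bundles $\ov{L}_\delta$. By (\ref{Ldelta}) and Propositions \ref{reduction} and \ref{invariance}, the form
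\[
Q_{\ov{L}_\delta}=M+2\delta\,(k+1)\,q
\]
is positive definite on $P^p$ for every $\delta>0$. Hence (a) implies (c).
\end{proof}

The last step treats each codimension separately, so any known case of the conjectures yields an inequality in arithmetic Schubert calculus. Write $h_0(\l)$ for the normalized height of $\X$ with respect to the invariant metric on the line bundle $L_\l$ of weight $\l$. This is a rational function of $\l$, homogeneous of degree one; a formula for it is given in \cite{KK}.

\begin{cor}
\label{concave}
For every $G/P$, the form $M$ is positive semidefinite on $P^1$, and $h_0(\l)$ is concave on the ample cone. In particular,
\[
h_0(\l+\mu)\geq h_0(\l)+h_0(\mu)
\]
for all ample weights $\l$ and $\mu$.
\end{cor}
\begin{proof}
We may assume that $d\geq2$. Moriwaki \cite{Mo1} proved $(\mathrm{HI}_1)$ for all arithmetically ample bundles, which gives the first assertion.

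Let $x=c_1(L_\mu)$ be primitive for $L_\l$. Its invariant curvature form is closed and pointwise primitive, hence harmonic. Put $v(\l)=\int_XL_\l^d$. Then $\partial_\mu v=0$ and $\partial_\mu^2v=-d(d-1)\,q(x)$, while $\partial_\mu^2(vh_0)=-d\,Q_{\ov{L}_0}(x)$. It follows that
\[
v\,\partial_\mu^2h_0=-d\,M(x)\leq0.
\]
By homogeneity, $\l$ lies in the kernel of the Hessian of $h_0$. The Hessian is thus negative semidefinite at all rational ample $\l$, and by continuity on the whole ample cone.
\end{proof}

\subsection{Hermitian symmetric spaces}
\label{herm}
Suppose that $X$ is an irreducible hermitian symmetric space and that $L=L_\l$ generates its Picard group. Condition (c) is unaffected if $L$ is replaced by a power. The harmonic forms are now exactly the $K$-invariant ones, so the Arakelov group of $\ov{L}_0$ is a ring.

For $w$ in the set $W^P$ of minimal coset representatives, let $\X_w$ be the Schubert scheme of relative dimension $|w|$, the length of $w$. Let $\{\s_w\}$ be the basis of invariant forms dual to the $\X_w(\C)$, and let $w^\vee$ index the Poincar\'e dual of $\s_w$. There is a unique lift $\wh{\s}_w$ with curvature $\s_w$ which gives height zero to every $\X_v$ with $|v|=|w|-1$. Extend $\s_w\mapsto\wh{\s}_w$ linearly. With $\rho$ the half sum of the positive roots, define
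\[
u_w=\frac12\sum_{\b>0,\ w\b<0}\frac{\langle\l,\b^\vee\rangle}{\langle\rho,-w\b^\vee\rangle}.
\]
The integral in the next proof is closely related to Lu's description \cite{Lu} of Kostant's forms on Schubert cells.

\begin{prop}
\label{chevalley}
For the invariant metric, we have $\ell\cdot\wh{\s}_w=\wh{L\s_w}+u_w\,\eps\s_w$.
\end{prop}
\begin{proof}
For $|v|=|w|$, the coefficient of $\eps\s_v$ in $\ell\,\wh{\s}_w-\wh{L\s_w}$ is the height of $\X_v$ with respect to $\ell\,\wh{\s}_w$. Let $s_v$ be the extremal weight section which is a unit on the open cell of $\X_v$. Its divisor is a combination of Schubert schemes, so this height is
\[
-\int_{\X_v(\C)}\log\|s_v\|\,\s_w.
\]
The form $\s_w$ is the $K$-average of the current of integration on an opposite Schubert variety, so it restricts to a nonnegative measure on $\X_v(\C)$. If $v\neq w$, this measure has total mass zero and therefore vanishes. Expanding $\ome^{|w|}$ in the Schubert basis, we also see that $\s_w$ restricts to the normalized volume form of $\X_w(\C)$.

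Parametrize the open cell by $\ov{n}\mapsto w\ov{n}P$, where $\ov{n}$ lies in the unipotent group $\ov{N}_w$ with roots $\{-\b\ |\ \b>0,\ w\b<0\}$. Let $\ov{n}=\kappa\,a\,n$ be the Iwasawa decomposition. The top exterior power of $\mathrm{Lie}(\ov{N}_w)$ is a highest weight line in $\bigwedge(\mathfrak{g}/\mathfrak{p})$, of weight $w^{-1}\rho-\rho$ (see \cite{Ko}). The volume form is therefore proportional to $a^{2(w^{-1}\rho-\rho)}d\ov{n}$, while $\|s_w\|=a^{-\l}$.

The Gindikin--Karpelevich formula states that
\[
\int_{\ov{N}_w}a^{-2(\rho+\nu)}\,d\ov{n}=\mathrm{const}\cdot\prod_{\b>0,\ w\b<0}\langle\nu,\b^\vee\rangle^{-1}
\]
whenever all the factors are positive. Take $\nu=t\l-w^{-1}\rho$ and differentiate the logarithm at $t=0$. This gives $-\int_{\X_w(\C)}\log\|s_w\|\,\s_w=u_w$.
\end{proof}

Write $y_w$ for the coefficient of $\s_w$ in a class $y$. For $0\neq x\in P^p$ and $|w|=p+j$ with $0\leq j\leq k$, set
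\[
\pi_x(w)=\frac{(L^jx)_w\,(L^{k-j}x)_{w^\vee}}{\int_Xx^2L^k}.
\]
These numbers satisfy $\pi_x(w)=\pi_x(w^\vee)$, and their sum over the $w$ of any fixed length is one. They are also nonnegative. Indeed, the $\s_w$ are pairwise orthogonal \cite{Ko}, so the Hodge star sends $\s_w$ to a positive multiple of $\s_{w^\vee}$, and it sends $L^jx$ to a positive multiple of $(-1)^pL^{k-j}x$. Define
\[
V(w)=2(u_w+u_{w^\vee})
\qquad\text{and}\qquad
\langle V\rangle_x=\frac{1}{k+1}\sum_{p\leq|w|\leq d-p}\pi_x(w)\,V(w).
\]
If $G$ is simply laced, then $V(w)=\sum 1/\mathrm{ht}(\b)$, summed over the positive roots $\b$ which are not orthogonal to $w\l$.

\begin{thm}
\label{hermthm}
A hermitian symmetric space satisfies the equivalent conditions of Theorem {\em \ref{mainthm}} if and only if
\begin{equation}
\label{ineq}
\langle V\rangle_x\geq\langle V\rangle_1
\end{equation}
for all nonzero primitive classes $x$. This is the case for the spinor variety $\OG(5,10)$, the Cayley plane $E_6/P_1$, and the Freudenthal variety $E_7/P_7$.
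\end{thm}
\begin{proof}
Let $U$ be the operator $\s_w\mapsto u_w\s_w$. Since $L^{k+1}x=0$, Proposition \ref{chevalley} gives
\[
\ell^{k+1}\wh{x}=\eps\sum_{j=0}^kL^{k-j}UL^jx.
\]
Hence $4\,Q_{\ov{L}_0}(x)=(k+1)\,q(x)\langle V\rangle_x$. In particular $4h_0=\langle V\rangle_1$, and
\[
4M(x)=(k+1)\,q(x)\,\big(\langle V\rangle_x-\langle V\rangle_1\big).
\]
This proves the first assertion.

For the three varieties named, Table \ref{Vtable} lists the values $V(w)$ for $|w|\leq d/2$; the rest follow by duality. The number $\pi_1(w)$ is the proportion of maximal chains of $W^P$ which pass through $w$. From the table we obtain, respectively,
\[
\langle V\rangle_1<4.82,\qquad \langle V\rangle_1<5.96,\qquad \langle V\rangle_1<7.63.
\]
The remaining primitive classes lie in codimension $3$ for $\OG(5,10)$, in codimensions $4$ and $8$ for $E_6/P_1$, and in codimensions $5$ and $9$ for $E_7/P_7$.

Because $\pi_x\geq0$, the number $\langle V\rangle_x$ is at least the average, over $p\leq j\leq d-p$, of the least value of $V$ in length $j$. This average exceeds $4.93$ for $\OG(5,10)$ with $p=3$, and $6.14$ for $E_6/P_1$ with $p=4$. For $E_7/P_7$ it exceeds $7.69$ when $p=5$ and $7.80$ when $p=9$.

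Finally, the primitive class of codimension $8$ on $E_6/P_1$ has coefficients $1,-1,1$ on the three middle Schubert classes, each of which is self-dual. Thus $\pi_x=1/3$ on each of them, and $\langle V\rangle_x>6.40$.
\end{proof}

{\small
\begin{table}[t]
\caption{The values $V(w)$, rounded to three decimals. A subscript is the number of maximal chains through $w$. The total numbers of maximal chains are $12$, $78$, and $13110$.}
\centering
\begin{tabular}{|c|c|c|c|} \hline
$|w|$ & $\OG(5,10)$ & $E_6/P_1$ & $E_7/P_7$ \\ \hline
0 & $3.376$ & $3.904$ & $4.647$ \\
1 & $4.426$ & $4.946$ & $5.703$ \\
2 & $5.176$ & $5.552$ & $6.293$ \\
3 & $5.283_{7}\ \ 4.893_{5}$ & $6.203$ & $6.786$ \\
4 & $4.700_{2}\ \ 5.833_{10}$ & $6.309_{45}\ \ 5.929_{33}$ & $7.418$ \\
5 & $5.483_{6}\ \ 5.483_{6}$ & $5.750_{12}\ \ 6.935_{66}$ & $7.545_{7524}\ \ 7.170_{5586}$ \\
6 & & $6.643_{36}\ \ 6.753_{42}$ & $7.024_{1938}\ \ 8.231_{11172}$ \\
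7 & & $7.180_{60}\ \ 6.477_{18}$ & $7.995_{5814}\ \ 8.148_{7296}$ \\
8 & & $6.369_{25}\ \ 7.150_{49}\ \ 5.686_{4}$ & $8.643_{9690}\ \ 8.058_{3420}$ \\
9 & & & $7.926_{3740}\ \ 8.807_{8330}\ \ 7.787_{1040}$ \\
10 & & & $8.936_{8976}\ \ 8.660_{3978}\ \ 6.992_{156}$ \\
11 & & & $8.527_{4608}\ \ 9.039_{7644}\ \ 7.938_{858}$ \\
12 & & & $9.352_{9438}\ \ 8.430_{2496}\ \ 7.746_{1176}$ \\
13 & & & $8.555_{3630}\ \ 8.945_{5070}\ \ 8.840_{4410}$ \\
\hline
\end{tabular}
\label{Vtable}
\end{table}}

\begin{example}
On the Grassmannian $G(r,n)$ of $r$-planes in $n$-space, the Schubert classes correspond to the $r$-element subsets $S$ of $\{1,\ldots,n\}$, and
\[
V(S)=\sum_{a\in S,\ b\notin S}\frac{1}{|a-b|}.
\]
For $G(2,4)$ we find $\langle V\rangle_1=43/15$, so that $\wh{\deg}(\ell^5)=43/6$. The primitive class of codimension two has $\langle V\rangle_x=45/15$. A single pair $(r,n)$ violating (\ref{ineq}) would disprove the conjectures.
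\end{example}

\subsection{Heights of hypersurfaces}
\label{hyper}
Among effective divisors of a given degree in projective space, the multiples of a coordinate hyperplane have the least height \cite[\S 5.2]{BoGS}. Theorem \ref{hlawka} shows how far this extends to Grassmannians. Let $\X=G(r,n)$ and $L=\O(1)$, and let $Z_0$ be the Schubert divisor. For an effective divisor $Z\in|mL|$ over $\Z$, where $m\geq 1$, set
\[
e(Z)=\frac{\wh{\deg}(\ell^d\,|\,Z)-m\,\wh{\deg}(\ell^d\,|\,Z_0)}{m\int_XL^d},
\]
using the invariant metric. Put $\H_r=1+\frac12+\cdots+\frac1r$.

\begin{thm}
\label{mahler}
We have $e(Z)\geq-\frac12(r\H_r-2r+1)$. For fixed $r$, this is the best bound valid for all $n$. Thus $mZ_0$ has the least height in $|mL|$ if $r\leq2$, whereas for each $r\geq3$ this fails for suitable $n$ and $m$.
\end{thm}
\begin{proof}
The divisors $Z$ and $Z_0$ are defined by integral $\SL_r$-invariant polynomials $s$ and $\Delta$ in $n$ vectors $v_i\in\C^r$. Here $s$ has degree $rm$ and $\Delta$ is a maximal minor. Taking the $v_i$ to be independent standard complex Gaussian vectors, we have
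\[
m\,e(Z)=\bE\log|s|-m\,\bE\log|\Delta|.
\]
By Jensen's formula in the phases of the $v_i$, the right hand side does not increase if $s$ is replaced by a lexicographically extreme multihomogeneous component. We may therefore assume that $s$ has degree $m_i$ in $v_i$.

Let $\mathfrak{m}(s)$ be the mean of $\log\|s\|$ over $\bP^{r-1}(\C)^n$, for the Fubini--Study metrics. The lengths of the $v_i$ cancel, so $m\,e(Z)=\mathfrak{m}(s)-m\,\mathfrak{m}(\Delta)$. Gram--Schmidt orthogonalization gives
\[
\mathfrak{m}(\Delta)=\frac12\sum_{j=1}^r(\H_{j-1}-\H_{r-1})=-\frac{r-1}{2}.
\]
It remains to show that $\mathfrak{m}(s)\geq-rm\,h$, where $h=(\H_r-1)/2$ is the normalized height of $\bP^{r-1}$, and that this is asymptotically sharp.

Equip each factor $\bP^{r-1}$ with the arithmetically ample bundle (\ref{Ldelta}), and let $\ell_i$ be its class on the product. Intersection numbers of nef hermitian line bundles with effective cycles are nonnegative \cite[Prop.\ 2.3]{Mo2}. Since $s$ is invariant, twisting does not change the mean of $\log\|s\|$, while the rescaling adds $rm(h-2\delta)$ to it. Therefore
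\[
0\leq\wh{\deg}\big(\ell_1^{r-1}\cdots\ell_n^{r-1}\,|\,\mathrm{div}(s)\big)
=2r\delta\sum_im_i+\mathfrak{m}(s)+rm\,(h-2\delta).
\]
Letting $\delta\to0$ proves the bound.

For sharpness, let $n$ be the number of monomials $v^a$ of degree $t$ in $r$ variables, and take $s=\det(v_i^a)$. This polynomial is invariant, with $rm=nt$. By concavity of the logarithm and the arithmetic Hilbert--Samuel theorem for $\bP^{r-1}$,
\[
\mathfrak{m}(s)\leq\frac12\log\Big(n!\prod_a\|v^a\|^2_{L^2}\Big)=-nt\,(h+o(1))
\]
as $t\to\infty$.
\end{proof}

\end{document}
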